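\documentclass[pre,preprint]{revtex4}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Trapping threshold of Bloch fronts of arbitrary speed at Dirichlet boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the collision of a Bloch front with a Dirichlet boundary in the
sharp-front FitzHugh--Nagumo model, at any distance from the Ising--Bloch
bifurcation. Earlier theory was perturbative and limited to slow fronts.
We prove that exactly one boundary value separates bouncing from trapping,
and that it decreases strictly with the speed of the front. Its asymptotic
form is found for slow fronts and for fast fronts, where it is exponentially
small. The collision time diverges logarithmically at the threshold, with a
coefficient that we determine exactly. The proofs rest on a comparison
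principle for the front speed as a function of position.
\end{abstract}

\maketitle

\section{Introduction}

A bistable medium driven away from equilibrium can support moving fronts even
when its two uniform states are equivalent. The motion sets in at the
nonequilibrium Ising--Bloch bifurcation, beyond which the resting Ising front
is replaced by two Bloch fronts that travel in opposite directions
\cite{coullet,hm}. Such fronts occur in liquid crystals \cite{frisch} and
chemical reactors \cite{haim}. Since both directions of travel are available,
a Bloch front that meets a boundary may be sent back instead of being
destroyed.

Yadav and Browne \cite{yb} studied this collision for Dirichlet boundaries.
Their simulations of fast fronts showed a transition between bouncing and
trapping as the boundary values were varied, a slowing down near the
transition, and coexistence of the two outcomes. For sharp and slow fronts in
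the FitzHugh--Nagumo (FN) model they extended the expansion of
Ref.~\cite{hmrz} to obtain approximate equations for position and velocity,
in which a saddle separates the outcomes. They later treated the forced
complex Ginzburg--Landau equation, also near the bifurcation \cite{yb2}.
Finite-dimensional reductions have been developed for heterogeneous media as
well \cite{eik,nnt}, and Nishiura, Teramoto and Ueda have shown in several
models how unstable states direct the outcome of collisions \cite{ntu}.
Rigorous work on related free boundary problems with zero flux conditions
includes Refs.~\cite{hnm,yy}; the latter proves global existence and finite
lifetime at opposite extremes of a relaxation parameter. Sufficient conditions
for blocking in heterogeneous FN systems are given in Ref.~\cite{cp}. To our
knowledge it has not been proved that the Dirichlet transition occurs at a
single boundary value, and there is no theory of it for fast fronts.

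Here we settle these questions for the sharp-front equations from which the
analysis of Ref.~\cite{yb} starts, with no further approximation. We use the
method of images, as in Ref.~\cite{yb}, to write an equation with memory for
the front position. Equations of this kind appear also in
Refs.~\cite{pismen,cvv}. The inhibitor provides negative feedback, so the usual
comparison of solutions at equal times is not available. Our main observation
is that fronts can be compared at equal \emph{positions}: a front that has been
faster everywhere along its approach remains faster. The argument is a
nonlocal relative of the phase plane comparison \cite{fm} and the sliding
method \cite{bn} for scalar equations.

Section II sets up the model and Section III states the results. The proofs
occupy Section IV. Section V discusses their scope.

\section{The Model}

The symmetric FN model is
\[
u_t=\epsilon^{-1}(u-u^3-v)+\delta^{-1}u_{yy},\qquad v_t=u-a_1v+v_{yy}.
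\]
For small $\epsilon/\delta$ at fixed $\eta=\sqrt{\epsilon\delta}$, and large
$a_1$, the activator jumps between $u\simeq\pm1-v/2$ at a point $y=x(t)$. The
resulting free boundary problem is Eqs.~(9) and (10) of Ref.~\cite{yb}. Let
$q^2=a_1+1/2$, and measure lengths in units of $1/q$ and both $t$ and $v$ in
units of $1/q^2$. In the laboratory frame the problem is
\begin{equation}
\begin{split}
&v_t=v_{yy}-v+\sgn\big(x(t)-y\big),\qquad y>0,\\
&v(0,t)=b,\qquad \dot x=-\kappa\,v\big(x(t),t\big),
\end{split}
\label{model}
\end{equation}
with $v$ bounded, and $v$ and $v_y$ continuous across the front. Here
$b=q^2v_b$ is the scaled boundary value and $\kappa=2\eta_c/\eta$, with
$\eta_c=3/(2\sqrt2q^3)$. We write $\beta=1-b$. All our statements concern
Eq.~(\ref{model}).

Far from the boundary, a front with constant velocity $c$ carries the value
$v=-H(c)$, where
\[
H(c)=\frac{c}{\sqrt{c^2+4}} .
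\]
Steady motion requires $c=\kappa H(c)$. The bifurcation is therefore at
$\kappa=2$. We assume $\kappa>2$, so that Bloch fronts exist, with speed
\[
c_0=\sqrt{\kappa^2-4}.
\]
A front held at rest at distance $x$ from the boundary carries the value
$v=-F(x)$, where
\[
F(x)=\beta e^{-x}-e^{-2x}.
\]
Hence a stationary front exists exactly when $0<b<1$. Its position is
$x_s=-\ln\beta$, and $F$ has the sign of $x-x_s$.

An \emph{incoming front} is a solution defined for all sufficiently negative
$t$, with $\dot x\to-c_0$ as $t\to-\infty$. We also consider initial data with
$x(0)>0$ and with $v(\cdot,0)$ bounded, Lipschitz and equal to $b$ at $y=0$.
A front is \emph{trapped} if it reaches $x=0$ in finite time. It
\emph{escapes} if it is not trapped and $\dot x\to+c_0$ as $t\to\infty$.

\section{Results}

The reduced equations of Ref.~\cite{yb} predict that slow incoming fronts
bounce for $b<0$ and are trapped for $b>1$. Our main result covers every
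boundary value and every speed.

\begin{theorem}\label{th1}
For each $\kappa>2$ and real $b$ there is an incoming front, unique up to a
shift of time. There is a number $b_*(\kappa)\in(0,1)$ with the following
properties.

(i) If $b>b_*$, the front moves monotonically to the boundary and is trapped.

(ii) If $b=b_*$, it converges monotonically to the stationary front.

(iii) If $b<b_*$, it first stops at a point $x_0>0$, stays strictly beyond
$x_0$ at all later times, and escapes.

The function $b_*(\kappa)$ is continuous and strictly decreasing.
\end{theorem}

Both ends of this transition curve can be computed. Define $t_*$ by
$\erf\sqrt{t_*}=1/2$, so that $t_*\approx0.2275$, and let
\begin{equation}
\Gamma(r,\sigma)=\frac{e^{-r^2/4\sigma}}{\sqrt{4\pi\sigma}},\qquad
Q_t(y)=4\int_0^te^{-\sigma}\Gamma(y,\sigma)\,d\sigma .
\label{Q}
\end{equation}

\begin{theorem}\label{th2}
As $\kappa\downarrow2$,
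\begin{equation}
b_*=1-\sqrt{3/8}\;c_0+O\big(c_0^2|\ln c_0|\big).
\label{slow}
\end{equation}
As $\kappa\to\infty$,
\begin{equation}
b_*=\big(P+o(1)\big)\,\kappa^{-1/2}e^{-I\kappa},
\label{fast}
\end{equation}
where
\begin{align*}
I&=\frac12-2\sqrt{t_*/\pi}\;e^{-t_*}\approx0.0713,\\
P&=\frac{e^{-t_*/2}}{\pi^{3/4}t_*^{1/4}}
\exp\int_0^\infty\frac{Q_{t_*}(y)-e^{-y}}{1-e^{-y}}\,dy .
\end{align*}
\end{theorem}

Thus $b_*$ takes each value in $(0,1)$ once. A boundary with $0<b<1$ has a
single critical speed: it reflects slower Bloch fronts and traps faster ones.

We turn to the slowing down. Let $\beta_*=1-b_*$ and $x_*=-\ln\beta_*$. For
$b$ near $b_*$, let $T_h(b)$ be the time from the first arrival of the incoming
front at $x_*+h$ to its next exit from the interval $(x_*-2h,x_*+2h)$.

\begin{theorem}\label{th3}
Fix $\kappa>2$ and a sufficiently small $h>0$. As $b\to b_*$ from either side,
\[
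T_h(b)=\frac{1+o(1)}{\lambda_+}\,\ln\frac1{|b-b_*|},
\]
where $\lambda_+$ is the unique positive root of $\lambda=\Lambda(\lambda)$,
with
\begin{equation}
\Lambda(\lambda)=\kappa\left[1-\frac{1-\beta_*^{\,2\sqrt{1+\lambda}}}
{\sqrt{1+\lambda}}\right].
\label{Lambda}
\end{equation}
\end{theorem}

In Ref.~\cite{yb} the slowing down was attributed to an eigenvalue that
vanishes as $b\to1$. In Eq.~(\ref{model}) the transition lies strictly below
$b=1$, and the delay comes from a close passage by a saddle whose growth rate
remains positive.

The last result concerns other initial conditions.

\begin{theorem}\label{th4}
Let $b<1$. Every front is trapped, converges to $x_s$, or escapes. For $b\le0$
every front escapes. For $0<b<1$, a front held at $x=a$ until $v$ has relaxed,
and then released, is trapped if $a<x_s$ and escapes if $a>x_s$.
\end{theorem}

In particular there is no sustained breathing. The coexistence described in
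Ref.~\cite{yb}, in which incoming fronts bounce while some fronts created near
the boundary are trapped, occurs in Eq.~(\ref{model}) exactly for
$0<b<b_*(\kappa)$.

\section{Analysis}

We first eliminate the field $v$ and classify the possible long-time motions,
which gives Theorem \ref{th4}. We then derive the comparison principle, and
from it the threshold, the slowing down and the two limits. The letters $K$
and $K'$ denote positive constants that may change from line to line.

\medskip\noindent\emph{Equation for the front position.}
The Dirichlet Green's function
\[
G(y,\xi,\sigma)=e^{-\sigma}\big[\Gamma(y-\xi,\sigma)-\Gamma(y+\xi,\sigma)\big]
\]
is positive for $y,\xi,\sigma>0$. We shall use the standard integrals
\begin{equation}
2\int_0^\infty e^{-\nu^2\sigma}\Gamma(r,\sigma)\,d\sigma
=\frac{e^{-\nu|r|}}{\nu},\qquad
\int_0^\infty e^{-\sigma}\erf\frac{c\sqrt\sigma}{2}\,d\sigma=H(c).
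\label{ints}
\end{equation}
The source in Eq.~(\ref{model}) is $1$ minus twice the indicator of $y>x(t)$.
For a bounded solution with an infinite past, Duhamel's formula gives
\begin{align}
v(y,t)&=1-\beta e^{-y}
-2\int_0^\infty\! d\sigma\int_{x(t-\sigma)}^\infty G(y,\xi,\sigma)\,d\xi
\label{field}\\
&=1-\beta e^{-y}-2\int_0^\infty\! d\sigma\,e^{-\sigma}
\int_{-y}^{y}\Gamma\big(x(t-\sigma)+\rho,\sigma\big)\,d\rho .
\label{field2}
\end{align}
Its derivatives are continuous, and equal to
\begin{align}
v_y&=\beta e^{-y}-2\int_0^\infty e^{-\sigma}\sum_\pm
\Gamma\big(x(t-\sigma)\pm y,\sigma\big)\,d\sigma,\label{vy}\\
v_t&=2\int_0^\infty G\big(y,x(t-\sigma),\sigma\big)\,\dot x(t-\sigma)\,d\sigma .
\label{vt}
\end{align}
Since $2\int_0^\infty d\sigma\int_x^\infty G(x,\xi,\sigma)\,d\xi=1-e^{-2x}$,
the front obeys
\begin{equation}
\frac{\dot x(t)}{\kappa}=F\big(x(t)\big)
+2\int_0^\infty\! d\sigma\int_{x(t-\sigma)}^{x(t)}
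G\big(x(t),\xi,\sigma\big)\,d\xi .
\label{front}
\end{equation}
We call the last term the memory term. The part of it that does not involve
the image is
\begin{equation}
E(t)=\int_0^\infty e^{-\sigma}\erf\frac{x(t)-x(t-\sigma)}{2\sqrt\sigma}\,d\sigma .
\label{E}
\end{equation}
For an initial value problem we set $x(t)=x(0)$ for $t<0$. Then
Eq.~(\ref{field}) acquires a solution of the homogeneous Dirichlet problem,
which is $O(e^{-t})$ together with its $y$ derivative. This adds $O(e^{-t})$
to Eq.~(\ref{front}).

Both $v$ and $v_y$ are bounded. Changing the history by $d(\cdot)$ changes $v$
by at most
$\int_0^\infty e^{-\sigma}(\pi\sigma)^{-1/2}|d(t-\sigma)|\,d\sigma$. Picard
iteration therefore continues any history uniquely until the front is trapped.
By Gronwall's inequality, $x$ and $\dot x$ are Lipschitz functions of the
history and the parameters on finite time intervals. Using
Eq.~(\ref{field2}), this dependence extends slightly past $x=0$.

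If $b\le0$ then $v(x,t)\le Kx$, so $\dot x\ge-\kappa Kx$. Hence trapping
requires $b>0$. A trapped front arrives with the nonzero velocity $-\kappa b$.

\medskip\noindent\emph{Long-time motion.}
Consider a front that is never trapped. Suppose first that $x(t)$ is bounded
for $t\ge0$; here $b$ may be any real number. Let $x_+$ and $x_-$ be the upper
and lower limits of $x(t)$. There are times $t_n\to\infty$ with
$x(t_n)\to x_+$ and $\dot x(t_n)\to0$. Along them the negative part of the
memory term tends to zero by dominated convergence, so $F(x_+)\le0$. In the
same way $F(x_-)\ge0$. Since $e^xF(x)$ is strictly increasing, $x_+=x_-$ is a
zero of $F$.

This zero cannot be $x=0$. That would require $b=0$, and Eq.~(\ref{vy}) would
give $v(x,t)/x\to-1$, so that $\dot x>0$ for large $t$. We conclude that
\begin{equation}
\text{a bounded front that is never trapped has $0<b<1$ and $x\to x_s$.}
\label{bounded}
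\end{equation}

Suppose next that $x$ is unbounded for $t\ge0$, and that $b<1$. Let $M$ bound
$|\dot x|$. Consider a record time, that is, a time $t$ with
$x(s)\le x(t)=a$ for $0\le s\le t$. Then
\[
\dot x/\kappa=F(a)+N+O(e^{-t}),
\]
where $N\ge0$ is the part of the memory term with $\sigma<t$. For large $a$,
all times $s$ in $[a/2M-1,\,a/2M]$ satisfy $x(s)\le a-1$ and $t-s\ge1$. Also
\[
G(a,\xi,\sigma)=e^{-\sigma}\Gamma(a-\xi,\sigma)\big(1-e^{-a\xi/\sigma}\big)
\ge K e^{-\sigma}\sigma^{-3/2}
\]
for $a-1\le\xi\le a$ and $\sigma\ge1$. Hence $N\ge K't^{-3/2}e^{a/2M-t}$. If
$t\le2a$ this gives $e^{-t}=o(N)$ as $a\to\infty$. If $t\ge2a$ then
$e^{-t}=o(F(a))$, because $\beta>0$. At high records we therefore have
\begin{equation}
\dot x=\kappa\big(1+o(1)\big)\big(F(a)+N\big)>0 .
\label{record}
\end{equation}
After a sufficiently high record the front cannot stop, since its first stop
would be a record time. So $x\to\infty$, and Eq.~(\ref{record}) holds at all
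late times.

The velocity stays away from zero. Indeed,
$2\kappa\int_0^\infty\sigma e^{-\sigma}\Gamma(0,\sigma)\,d\sigma=\kappa/2>1$,
so there are $S,m_0>0$ and $\theta>1$ such that
\[
2\kappa\int_0^S d\sigma\int_{a-m\sigma}^aG(a,\xi,\sigma)\,d\xi\ge\theta m
\]
for $0<m\le m_0$ and all large $a$. Choose $m\le m_0$ below the minimum of
$\dot x$ on a late time interval of length $S$. At the first later time with
$\dot x=m$, Eq.~(\ref{record}) would give $\dot x>m$. So there is no such time.

Let $c_-\ge m$ and $c_+$ be the lower and upper limits of $\dot x$. The image
contributes at most $e^{-x}$ to the memory term, so $\dot x=\kappa E+o(1)$.
Fatou's lemma and Eq.~(\ref{ints}) give $c_-\ge\kappa H(c_-)$ and
$c_+\le\kappa H(c_+)$. These say that $c_-\ge c_0\ge c_+$, and the front
escapes.

A front released from rest at $a$ obeys Eq.~(\ref{front}) with $x(t)=a$ for
$t\le0$, and starts in the direction of $F(a)$. While it moves in that
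direction, both terms in Eq.~(\ref{front}) have the sign of the motion, so it
never stops. If $a>x_s$ it must escape. If $a<x_s$ then
$\dot x\le\kappa\max_{[0,a]}F<0$, and it is trapped. This proves
Theorem \ref{th4}.

\medskip\noindent\emph{Comparison at equal positions.}
Suppose a front has come from infinity with a prescribed speed $C(x)>0$, so
that $\dot x=-C(x)$. Exchanging the integrals in Eq.~(\ref{front}), we find
that its field dictates the speed
\begin{equation}
\mathcal T[C](x)=-\kappa F(x)+2\kappa\int_x^\infty\! d\xi
\int_{\tau(x,\xi)}^\infty G(x,\xi,\sigma)\,d\sigma,\qquad
\tau(x,\xi)=\int_x^\xi\frac{d\zeta}{C(\zeta)} .
\label{T}
\end{equation}
The motion is a solution exactly when $C=\mathcal T[C]$. The value
$\mathcal T[C](x)$ depends only on $C$ in $[x,\infty)$. Because $G>0$, it
\emph{increases} with $C$. It also increases strictly with $b$.

Consider the continuous functions on $[R,\infty)$ with $|C-c_0|\le w<c_0$. On
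this ball, the Lipschitz constant of $\mathcal T$ in the supremum norm is at
most
\[
\frac{2\kappa}{(c_0-w)^2}\int_0^\infty r\sup_{|c-c_0|\le w}
\big[e^{-r/c}\,\Gamma(r,r/c)\big]\,dr .
\]
As $w\to0$ this tends to $\kappa H'(c_0)=4/\kappa^2<1$. Fix $w$ so that it is
less than one. If $C(\infty)=c_0$ then
$\mathcal T[C](\infty)=\kappa H(c_0)=c_0$. Applied to the constant $c_0$, this
shows that for every large $R$ the map $\mathcal T$ contracts the ball into
its interior. It also shows that the fixed point tends to $c_0$.

The speed of any incoming front lies in the ball when $R$ is large. Hence the
incoming front exists and is unique up to a shift of time. The same ball
serves for nearby parameters, so the fixed point is locally Lipschitz in
$(b,\kappa)$.

We call the maximal interval $(-\infty,t_0)$ on which $x>0$ and $\dot x<0$ the
\emph{approach}. It covers a range $(x_0,\infty)$, on which we denote the speed
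by $c(x)$. Choose a point of this range and time the incoming fronts for nearby
parameters to pass it at $t=0$. Integrating $1/c$ beyond $R$, and using the
finite-time dependence for the rest, we obtain
\begin{equation}
|\Delta x(t)|\le K\big(|\Delta b|+|\Delta\kappa|\big)\big(1+|t|\big),
\qquad t\le0 .
\label{lip}
\end{equation}

\begin{lemma}\label{comp}
Let $C$ be positive and continuous on $(a,\infty)$, $a\ge0$, with a finite
limit at infinity. If $C>\mathcal T[C]$ and $C(\infty)\ge c_0$, then $c<C$
wherever both are defined. If $C<\mathcal T[C]$ and $C(\infty)=c_0$, then
$c>C$ wherever both are defined.
\end{lemma}

\noindent\emph{Proof.}
Take the first case. The inequality $c<C$ holds for large $x$. This is clear
if $C(\infty)>c_0$. Otherwise $C$ lies in the ball for large $R$, the iterates
$\mathcal T^n[C]$ decrease to $c$ there, and $c\le\mathcal T[C]<C$. If the
inequality failed somewhere, there would be a largest $x$ with $c(x)=C(x)$.
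At that point $c=\mathcal T[c]\le\mathcal T[C]<C$, a contradiction. The second
case follows by reversing the inequalities. \hfill$\square$

\medskip\noindent\emph{The threshold.}
The approach can end in three ways.

It is \emph{trapping} if $t_0<\infty$ and $x_0=0$. This requires $b>0$.

It is \emph{critical} if $t_0=\infty$. By (\ref{bounded}), we then have
$0<b<1$ and $x_0=x_s$, and Eq.~(\ref{front}) gives $\dot x\to0$.

It is \emph{reversing} if $t_0<\infty$, $x_0>0$ and $\dot x(t_0)=0$. The
memory term is negative at $t_0$, so $F(x_0)>0$ and hence $b<1$. By
Eq.~(\ref{vt}), $\ddot x(t_0)=-\kappa v_t(x_0,t_0)>0$.

In the first case $x$ crosses zero transversally, and in the third $\dot x$
does. The trapping and reversing parameters therefore form open sets in the
$(b,\kappa)$ plane. All $b\le0$ are reversing and all $b\ge1$ are trapping.

Fix $\kappa$. Suppose $b$ is reversing or critical, and let $b'<b$. We mark
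quantities belonging to $b'$ by a prime. Since
$c=\mathcal T[c]>\mathcal T'[c]$, Lemma \ref{comp} gives $c'<c$. As
$c(x)\to0$ at $x_0$, it follows that $x_0'\ge x_0>0$. Thus
$e^{-x_0'}\le e^{-x_0}\le\beta<\beta'$. So $b'$ is neither trapping nor
critical, and must be reversing.

The reversing values therefore form an open half-line $(-\infty,b_*)$. The
value $b_*$ is not trapping, because the trapping set is open. So it is
critical, and $0<b_*<1$. Every $b>b_*$ is trapping, since otherwise $b_*$ would
be reversing. The openness of the two sets in the plane shows that
$b_*(\kappa)$ is continuous.

It remains to show that a reversed front cannot be trapped on a later attempt.
Let $X(t)$, $t\le t_0$, be a reversing approach, let $\vartheta$ be its inverse
function, and put $c(x_0)=0$. While $x(t)\ge x_0$, define the lag
\[
\ell(t)=t-\vartheta\big(x(t)\big).
\]
It vanishes for $t\le t_0$, and $\dot\ell=1+\dot x/c(x)$ when $x>x_0$. Just
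after $t_0$ we have $x>x_0$ and $\dot x>-c(x)$. Suppose one of these
inequalities first fails at $t_1>t_0$. In either case
$\dot x(t_1)\le-c(x(t_1))$.

For $s<t_1$ we have $\ell(s)<\ell(t_1)$, which means
\[
x(s)<X\big(s-\ell(t_1)\big).
\]
At $s=t_1$ the two sides are equal. By Eq.~(\ref{field}), $v$ at the front is
then strictly smaller than it was when the approach passed the same point.
So $\dot x(t_1)>-c(x(t_1))$, a contradiction. Hence $x(t)>x_0$ for all
$t>t_0$. Since $F>0$ on $[x_0,\infty)$, the front cannot converge to $x_s$,
and it escapes by Theorem \ref{th4}.

This proves Theorem \ref{th1}, except for the strict decrease of $b_*$, which
comes out of the next calculation.

\medskip\noindent\emph{Slowing down.}
Let $X(t)$ be the critical front at $(b_*,\kappa)$. Let $x(t)$, with field $v$,
be the incoming front at nearby parameters $(b_*-\mu,\kappa')$. Time them so
that $x(0)=X(0)=x_*+h$, and put $d=x-X$. Subtracting the equations of motion
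and using Eq.~(\ref{field}) gives the exact relation
\begin{equation}
\dot d=g(t)\,d-\int_0^\infty k(t,\sigma)\,d(t-\sigma)\,d\sigma+f(t),\qquad
f=\kappa\mu e^{-X}+(\kappa-\kappa')\,v(x,t).
\label{diff}
\end{equation}
Here $g$ is the mean of $-\kappa v_y(\cdot,t)$ between $X(t)$ and $x(t)$, and
$k$ is the mean of $2\kappa G(X(t),\cdot,\sigma)$ between $X(t-\sigma)$ and
$x(t-\sigma)$. Thus $0<k\le\kappa e^{-\sigma}(\pi\sigma)^{-1/2}$.

Let the parameters tend to $(b_*,\kappa)$, and then let $h\to0$. For each
$\sigma$, both $X(t-\sigma)$ and $x(t-\sigma)$ tend to $x_*$, uniformly for
$0\le t\le T_h$. For $\sigma>t$ this follows from Eq.~(\ref{lip}) and the
convergence of the critical front. Equation (\ref{vy}) then gives
$v_y\to\beta_*^2-(1+\beta_*^2)=-1$ near the front. With Eq.~(\ref{ints}) we
get, for each $\lambda\ge0$,
\begin{equation}
g(t)-\int_0^\infty k(t,\sigma)e^{-\lambda\sigma}d\sigma\to\Lambda(\lambda),
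\label{conv}
\end{equation}
uniformly for $0\le t\le T_h$. The function $\Lambda$ is $\kappa$ minus the
Laplace transform of a positive function. It is therefore concave and bounded,
with $\Lambda(0)=\kappa\beta_*^2>0$. Hence $\Lambda(\lambda)-\lambda$ has one
positive zero $\lambda_+$, where it changes from positive to negative. Fix
$0<\lambda_1<\lambda_+<\lambda_2$ and take $h$ correspondingly small.

Let $\kappa'=\kappa$ and $\mu>0$. Then $f$ is positive and of order $\mu$. By
Lemma \ref{comp} the front $x$ is the slower one, so $d(t)\le0$ for $t\le0$.
Thus $\dot d(0)>0=\lambda_1d(0)$. As long as $\dot d>\lambda_1d$, we have
$d(t-\sigma)\le e^{-\lambda_1\sigma}d(t)$ for all $\sigma\ge0$. Equations
(\ref{diff}) and (\ref{conv}) then give
\begin{equation}
\dot d\ge\lambda_1d+f .
\label{grow}
\end{equation}
So the inequality persists up to $T_h$, and $d\ge K\mu(e^{\lambda_1t}-1)$.

For an upper bound let $D=d+L\mu$, with $L$ large enough that
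$\dot D(0)<\lambda_2D(0)$. As long as $\dot D<\lambda_2D$, Eq.~(\ref{lip})
gives
\[
D(t-\sigma)\ge e^{-\lambda_2\sigma}D(t)-K\mu(1+\sigma)
\]
for all $\sigma\ge0$, with $K$ independent of $L$. Using Eq.~(\ref{conv}) at
$\lambda_2$ and at $0$, we find
\[
\dot D\le\lambda_2D-\tfrac12\kappa\beta_*^2L\mu+K'\mu .
\]
For large $L$ the inequality $\dot D<\lambda_2D$ therefore persists, and
$d\le L\mu e^{\lambda_2t}$. For $\mu<0$ the same two bounds hold for $-d$,
with $|\mu|$ in place of $\mu$.

We have $|d|\le3h$ before the exit, and $|d|\ge h$ at the exit. Hence
\[
\lambda_2^{-1}\ln\frac1{|\mu|}-K\le T_h\le\lambda_1^{-1}\ln\frac1{|\mu|}+K .
\]
To bring $\lambda_1$ and $\lambda_2$ closer to $\lambda_+$ we must replace $h$
by a smaller $h'$. This changes the time only by $O(1)$ as $\mu\to0$. Indeed,
the passage from $x_*+h$ to $x_*+h'$ takes a bounded time. At the exit from the
smaller interval $|d|\ge h'$, and Eq.~(\ref{grow}) forces the exit from the
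larger one within a bounded time. Theorem \ref{th3} follows.

Now let $\mu=0$, with $\kappa'$ slightly below $\kappa$. The operator
$\mathcal T$ is proportional to $\kappa$, so Lemma \ref{comp} again shows that
$x$ is the slower front. Its approach is thus reversing or critical. If it were
critical, we would have $T_h=\infty$ and $f>0$ for all $t\ge0$. Equation
(\ref{grow}) would then make $d$ unbounded, which is impossible. Hence
$b_*(\kappa')>b_*(\kappa)$. It follows that on any closed interval the
continuous function $b_*$ attains its maximum only at the left end. So $b_*$ is
strictly decreasing, and Theorem \ref{th1} is proved.

\medskip\noindent\emph{Slow fronts.}
Let $c_0$ be small and $\gamma_0=\sqrt{3/8}\,c_0$. For $0<\gamma\le\gamma_0$ we
apply Lemma \ref{comp} to the trial speed defined by
\[
C(x)^2=c_0^2+\tfrac83\big[(e^{-x}-\gamma)^2-\gamma^2\big].
\]
We use it on $e^{-x}<c_0$ if $\gamma<\gamma_0$, and on $e^{-x}<\gamma_0$ if
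$\gamma=\gamma_0$. The trial motion $\dot X=-C(X)$ satisfies
\[
\tfrac38\ddot X=\gamma e^{-X}-e^{-2X}.
\]
Up to the time $t$ at which $X=x$, its first three time derivatives are
$O(c_0)$, $O(c_0e^{-x})$ and $O(c_0^2e^{-x})$, uniformly in $\gamma$. Therefore
\[
X(t)-X(t-\sigma)=\dot X\sigma-\tfrac12\ddot X\sigma^2+O(c_0^2e^{-x}\sigma^3).
\]
Insert this in Eq.~(\ref{E}). The arguments of $\erf$ are $O(c_0\sqrt\sigma)$,
where its slope is $2\pi^{-1/2}+O(c_0^2\sigma)$. Since
$\int_0^\infty e^{-\sigma}\sigma^{3/2}d\sigma=3\sqrt\pi/4$, we obtain
\[
E=H(\dot X)-\tfrac38\ddot X+O(c_0^2e^{-x}).
\]
Moreover $H(\dot X)-\dot X/\kappa=O(c_0|C^2-c_0^2|)=O(c_0^2e^{-x})$. The image
part of the memory term is at most
\[
Kc_0\int_0^\infty\sigma e^{-\sigma}\Gamma(2x,\sigma)\,d\sigma
\le K'c_0(1+x)e^{-2x}=O\big(c_0^2|\ln c_0|\,e^{-x}\big).
\]
Collecting terms, we have uniformly in $x$ and $\gamma$
\begin{equation}
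C-\mathcal T[C]=\kappa e^{-x}\big[\beta-\gamma+O(c_0^2|\ln c_0|)\big].
\label{resid}
\end{equation}

Take $\gamma=\gamma_0$ and $\beta=\gamma+Lc_0^2|\ln c_0|$, with $L$ a large
constant. Then $c<C$, and $C$ vanishes at $-\ln\gamma_0>x_s$. So $x_0>x_s$ and
the approach is reversing.

Take instead $\gamma=\gamma_0-c_0^2$ and $\beta=\gamma-Lc_0^2|\ln c_0|$. Then
$c>C$, and $C$ is bounded away from zero. So $x_0\le-\ln c_0<x_s$ and the
approach is trapping. The two values of $\beta$ enclose $\beta_*$, which proves
Eq.~(\ref{slow}).

\medskip\noindent\emph{Fast fronts.}
Let $\kappa$ be large and let $x(t)$ be the critical front, which decreases for
all $t$. Constants are now independent of $\kappa$. Write Eq.~(\ref{field2})
at the front as $v=1-\beta_*e^{-x}-J$, and put
\[
p=e^x-1,\qquad j=\frac{J}{1-e^{-x}}\ge0 .
\]
The equation of motion becomes
\begin{equation}
\dot p=-\kappa\big[(1-j)\,p+b_*\big].
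\label{p}
\end{equation}

We begin with rough bounds. As $t\to-\infty$, $j\to1-c_0/\kappa<1/2$. While
$j\le1/2$ and $x\ge\ln2$, Eq.~(\ref{p}) shows that the speed is at least
$\kappa/4$. This in turn gives
$j\le2J\le2[1-H(\kappa/4)]=O(\kappa^{-2})$. So these bounds persist until the
front reaches $x=\ln2$, that is $p=1$. We call that moment $t=0$.

For $t\ge0$, split the integral in Eq.~(\ref{field2}) at
$\sigma=t+\kappa^{-1/2}$. For smaller $\sigma$ use
$\Gamma\le(4\pi\sigma)^{-1/2}$. For larger $\sigma$ the first argument of
$\Gamma$ is at least $\sqrt\kappa/4$, and Eq.~(\ref{ints}) applies. The
result is
\begin{equation}
j(t)\le K\big(\sqrt t+\kappa^{-1/4}\big).
\label{jbound}
\end{equation}
Hence $j\le1/2$ on a fixed interval $[0,t_1]$, with $0<t_1\le1/2$. By
Eq.~(\ref{p}) and monotonicity,
\begin{equation}
x(t)\le p(t)\le e^{-\kappa\min(t,t_1)/2}\quad(t\ge0),\qquad
b_*\le p(\infty)\le e^{-\kappa t_1/2}.
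\label{small}
\end{equation}
In the fast time $z=\kappa t$, Eq.~(\ref{p}) now gives $p\to e^{-z}$ for each
real $z$. Thus
\begin{equation}
x(z/\kappa)\to\chi(z)=\ln(1+e^{-z}),
\label{inner}
\end{equation}
with $x\ge|z|/4$ for $z\le0$ and $x\le e^{-t_1z/2}$ for $0\le z\le\kappa$.

Next we compare $j$ with
\[
j_0(t)=4\int_0^\infty e^{-\sigma}\Gamma\big(x(t-\sigma),\sigma\big)\,d\sigma\le2,
\]
which also obeys Eq.~(\ref{jbound}). The mean of $\Gamma(r+\rho,\sigma)$ over
$|\rho|\le x$ differs from $\Gamma(r,\sigma)$ by at most
$K\min(\sigma^{-1/2},x^2\sigma^{-3/2})$. Integration over $\sigma$ gives
$|j-j_0|\le Kx(t)$ for $t\ge0$. Both $j$ and $j_0$ tend to zero at fixed $z$,
so dominated convergence in $z$ yields
\begin{equation}
\kappa\int_0^1|j-j_0|\,dt\to0 .
\label{jj}
\end{equation}

Set $Q_t=0$ for $t\le0$, and note that $Q_t(0)=2\erf\sqrt t$ for $t\ge0$.
Exchanging integrals gives, for $0\le t\le1$,
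\begin{align*}
\kappa\int_0^t\big[j_0(s)-2\erf\sqrt s\,\big]ds
={}&\int_{-\infty}^0\big[Q_{t-z/\kappa}(x)-Q_{-z/\kappa}(x)\big]dz\\
&+\int_0^\kappa\big[Q_{t-z/\kappa}(x)-Q_{t-z/\kappa}(0)\big]dz,
\end{align*}
where $x=x(z/\kappa)$. By Eq.~(\ref{ints}), the two integrands are bounded in
modulus by $2e^{-x}$ and $2x$ respectively. The bounds following
Eq.~(\ref{inner}) make these integrable independently of $\kappa$. Since
$Q_t(y)$ is uniformly continuous in $(t,y)$, the right side converges,
uniformly in $t$, to the continuous function
\[
A(t)=\int_{-\infty}^\infty
\big[Q_t(\chi(z))-\mathbf 1_{z>0}\,Q_t(0)\big]\,dz .
\]
Let $Z(t)=\int_0^t(1-j)\,ds$. With Eq.~(\ref{jj}) we have shown that,
uniformly on $[0,1]$,
\begin{equation}
\kappa Z(t)=\kappa\Phi(t)-A(t)+o(1),\qquad
\Phi(t)=\int_0^t\big(1-2\erf\sqrt s\,\big)\,ds .
\label{Z}
\end{equation}
For $t\ge1$, keep only $\sigma\le1/2$ in $j_0$ and use Eq.~(\ref{small}). This
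gives $j\ge2\erf\sqrt{1/2}-o(1)>1.3$, so that $\dot Z<-0.3$ there.

Equation (\ref{p}) says that the derivative of $pe^{\kappa Z}$ is
$-\kappa b_*e^{\kappa Z}$. Since $p(0)=1$, $p$ is bounded and $Z\to-\infty$, we
obtain the identity
\begin{equation}
\frac1{b_*}=\kappa\int_0^\infty e^{\kappa Z(t)}\,dt .
\label{exact}
\end{equation}
The function $\Phi$ has its only maximum at $t_*$. From
$\int_0^t\erf\sqrt s\,ds=(t-\frac12)\erf\sqrt t+\sqrt{t/\pi}\,e^{-t}$ we find
$\Phi(t_*)=I$, and also $|\Phi''(t_*)|=2e^{-t_*}/\sqrt{\pi t_*}$. The range
$t\ge1$ contributes $O(e^{\kappa\Phi(1)})$ to Eq.~(\ref{exact}), which is
negligible. Laplace's method gives
\[
\frac1{b_*}=\big(1+o(1)\big)\sqrt{\frac{2\pi\kappa}{|\Phi''(t_*)|}}\;
e^{I\kappa-A(t_*)} .
\]
Finally, $Q_{t_*}(0)=1$, and $e^{-\chi(z)}-\mathbf 1_{z>0}$ is odd and
integrable. We may therefore replace the indicator in $A(t_*)$ by $e^{-\chi}$.
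The substitution $y=\chi(z)$, $dz=-dy/(1-e^{-y})$ turns $A(t_*)$ into the
integral that appears in $P$. This proves Eq.~(\ref{fast}) and completes
Theorem \ref{th2}.

\section{Conclusion}

In the sharp-front FN model, one monotone curve in the plane of boundary value
and front speed separates bouncing from trapping. On that curve the incoming
front converges to the stationary front. This establishes, for the full free
boundary problem and at all speeds, the separating role of the saddle that
Ref.~\cite{yb} found in approximate equations for slow fronts.

The two ends of the curve reflect different mechanisms. A slow front behaves
as a particle of mass $3/8$ in the force $F$. Equation (\ref{slow}) equates its
kinetic energy $3c_0^2/16$ to the barrier height $\beta^2/2$. A fast front
arrives before the inhibitor can respond. It is drawn exponentially close to
the boundary until the inhibitor gradient there changes sign at time $t_*$, so
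an exponentially small boundary value suffices to trap it. Such sensitivity is
familiar from slow passage through an exchange of stability \cite{haberman}.

The results have limits. We have taken Eq.~(\ref{model}) as the model and have
not estimated the corrections due to a finite front width. In particular the
boundary value of the activator does not enter, and Eq.~(\ref{fast}) can be
expected to describe the smooth FN system only if the front is thinner than
$x_*$. We have shown that the first reversal is the closest approach and that
the front eventually leaves monotonically, but not that it reverses only once.
The comparison principle uses the positivity of the inhibitor's Green's
function, and we make no claim about the complex Ginzburg--Landau equation.

\end{document}
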